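# The Turán number of the Berge pentagon in 3-uniform hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a 3-uniform hypergraph on $n$ vertices with no Berge cycle of length five has at most $(1+o(1))(n/3)^{3/2}$ edges. This matches the construction of Bollobás and Győri and settles their problem asymptotically. The main step is a structure theorem: up to $o(n^{3/2})$ edges, every such hypergraph is the vertex-disjoint union of a linear hypergraph and a system of books.

## 1. Introduction

A *Berge pentagon* consists of distinct vertices $v_1,\dots,v_5$ and distinct hyperedges $h_1,\dots,h_5$ with $v_i,v_{i+1}\in h_i$, indices modulo 5. Let $\mathrm{ex}_3(n,BC_5)$ be the maximum number of triples in an $n$-vertex 3-graph with no Berge pentagon.

### Previous results

Bollobás and Győri [2] proved in 2008 that
$$(1+o(1))\frac{n^{3/2}}{3\sqrt3}\le \mathrm{ex}_3(n,BC_5)\le \sqrt2\,n^{3/2}+4.5n .$$
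For the lower bound, take an extremal $C_4$-free bipartite graph with parts of size $n/3$ and double every vertex of one part, so that each edge becomes a triple. The constant is $1/(3\sqrt3)\approx0.192$. The best upper bound until now was $(0.254+o(1))n^{3/2}$, due to Ergemlidze, Győri and Methuku [8].

The constant $1/(3\sqrt3)$ was known to be correct for three subclasses.

* Ergemlidze, Győri and Methuku [7] proved it for *linear* 3-graphs, in which two triples share at most one vertex. Their extremal example is very different from that of Bollobás and Győri.
* Cui, Győri, Zhang and Zhu [5] recently proved it for the 3-graph of triangles of a $C_5$-free graph.
* The same authors proved it for 3-graphs with no Berge cycle of length 3, 4 or 5.

### New results

**Theorem 1.** $\displaystyle \mathrm{ex}_3(n,BC_5)=\Big(\frac1{3\sqrt3}+o(1)\Big)n^{3/2}$.

The difficulty is that there are two unrelated extremal examples, and one must show that mixing them gains nothing. We show that they essentially cannot share vertices.

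The *shadow* $\partial H$ is the graph of pairs covered by triples of $H$. A *book system* is a 3-graph $\mathcal P$ whose triples, called *pages*, each have one designated pair, called the *spine*. The other two pairs of a page are its *sides*, and their common vertex is its *apex*. We require:

* **(B1)** No side is a spine, and every side lies in exactly one triangle of $\partial\mathcal P$, namely its own page.
* **(B2)** Every 5-cycle of $\partial\mathcal P$ contains both sides of some page.

A book system has no Berge pentagon, and every subfamily of a book system is a book system.

**Theorem 2.** Let $H$ be an $n$-vertex 3-graph with no Berge pentagon. One can delete $o(n^{3/2})$ triples and partition the vertex set into $V_1,V_2$ so that what remains is a linear 3-graph on $V_1$ together with a book system on $V_2$ that has $o(n^{3/2})$ spines.

**Theorem 3.** A book system on $n$ vertices has at most $(1+o(1))(n/3)^{3/2}$ pages.

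*Proof of Theorem 1.* By Theorems 2 and 3 and the linear case [7],
$$|H|\le (|V_1|/3)^{3/2}+(|V_2|/3)^{3/2}+o(n^{3/2})\le (n/3)^{3/2}+o(n^{3/2}).$$
The lower bound is from [2]. ∎

Near equality forces $|V_1|=o(n)$ or $|V_2|=o(n)$. Thus every asymptotically extremal 3-graph is, up to $o(n^{3/2})$ triples, either linear or a book system with $o(n^{3/2})$ spines. Theorem 1 contains the two upper bounds of [5] listed above, and its proof does not use them.

### Method and credit

Our starting point is the method of Ergemlidze, Győri and Methuku [6] for graphs with no odd cycle of a given length and no induced $K_{2,t}$. They discard the edges or paths that lie in triangles, after which codegrees are bounded. For $C_5$ they then count paths starting with a fixed edge, whose endpoints are nearly distinct. We apply the first step in the shadow (Sections 2 and 5) and the second at a spine (Section 6).

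We combine this with the sparse regularity method of Conlon, Fox, Sudakov and Zhao [4]. Orienting the sides of pages and passing to a reduced graph with no closed 5-walk also appear in [5]. Bounding reduced degrees by counting paths of length two goes back to Allen, Keevash, Sudakov and Verstraëte [1]. The main new ingredients are Proposition 10 and the local inequality (8).

### Notation and quoted results

Write $q=\sqrt n$, and let $A_F$ be the adjacency matrix of a graph $F$. Asymptotic statements refer to sequences with $n\to\infty$, and we pass to subsequences freely. For $f:V^2\to\mathbb R$ with $|V|=n$, put
$$\|f\|_\square=n^{-2}\max_{S,S'\subseteq V}\Big|\sum_{S\times S'}f\Big|,\qquad t(C_k,f)=n^{-k}\operatorname{tr}(f^k).$$
We use the following results.

* **Linear case [7].** A linear $n$-vertex 3-graph with no Berge pentagon has at most $(1+o(1))(n/3)^{3/2}$ triples.
* **Erdős–Gallai [9].** A graph on $m$ vertices with no path of $k$ edges has at most $(k-1)m/2$ edges.
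* **Graph removal** (see [3]). For every graph $J$ and $\xi>0$ there is $\kappa>0$ such that every $n$-vertex graph with at most $\kappa n^{|V(J)|}$ copies of $J$ can be made $J$-free by deleting at most $\xi n^2$ edges.
* **Weak regularity [4, Theorem 2.2].** For symmetric $f\ge0$ and $\epsilon>0$ there is a partition $\Pi$ into at most $2^{32\mathbb Ef/\epsilon^2}$ parts such that $\|(f-f_\Pi)1_{f_\Pi\le1}\|_\square\le\epsilon$. Here $f_\Pi$ is the average of $f$ over each block, that is, each product of two parts.
* **Counting [4, Theorem 3.1].** Let $0<\epsilon<1$ and $C\ge1$. If $f\ge0$ and $0\le g\le1$ are symmetric, $t(C_4,f)\le C$ and $\|f-g\|_\square\le\epsilon^4$, then $t(C_5,f)\ge t(C_5,g)-11C\epsilon$.

## 2. Short walks in the shadow

In this section $H$ has no Berge pentagon and $G=\partial H$. The first lemma and its proof are from [8]. We need it for all subsets of a neighbourhood.

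**Lemma 4.** If $S\subseteq N_G(v)$, then $e(G[S])\le8|S|$.

*Proof.* The pairs $xy$ with $vxy\in H$ contain no path $x_0\dots x_5$, since $v,x_1,\dots,x_4$ would give a Berge pentagon. So at most $2|S|$ of them lie in $S$.

Every other edge of $G[S]$ lies in a triple avoiding $v$. Suppose these edges contain a path of length 12. Assign such a triple to each edge of the path, and skip the middle vertex whenever two consecutive edges receive the same triple. This gives a path $u_0\dots u_6$ in $S$ carried by six distinct triples avoiding $v$. Choose triples $f_i\supseteq\{v,u_i\}$ for $i=0,3,6$. They are not all equal, so $f_3\neq f_0$ or $f_3\ne f_6$. Either case gives a Berge pentagon. Hence there are at most $5.5|S|$ such edges. ∎

A *corner* is a walk $xyz$ of length two. It is *degenerate* if $x=z$ or $xz\in G$. Lemma 4 has these consequences:

* At most $17d_G(x)$ degenerate corners start at $x$.
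* Every $G[N_G(v)]$ is 17-colourable.
* Every vertex $v$ lies in at most $8d_G(v)$ triples.
* For $D\subseteq E(G)$, at most $16|D|$ triangles have two or more edges in $D$.

Call a pair *shared* if it lies in at least two triples. Call $xy$ *flexible* if it lies in a triple $xyb$ in which $xb$ or $yb$ is shared. In that case the path $xby$ is carried by two distinct triples, which together span four vertices. Fix one such choice and call its vertex set $Q(xy)$.

Let $B$ be the graph of flexible pairs. Let $L$ be a maximal linear subfamily of $H$, and let $d_L(v)$ be the number of triples of $L$ containing $v$. Every triple outside $L$ shares a pair with a triple of $L$, so
$$G=B\cup\partial L .$$

A corner $xyz$ with $xy\in B$ is *clean* if it is nondegenerate and $z\notin Q(xy)$. Only $O(e(G))$ corners with flexible first edge are not clean.

**Lemma 5.** The ends of a clean corner have at most four common neighbours in $G$.

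*Proof.* Let $xyz$ be clean, and fix a triple $f\supseteq\{y,z\}$. Suppose that $y'\notin Q(xy)\cup f$ is a common neighbour of $x$ and $z$. Carry the cycle $xbyzy'$ by the two fixed triples for $xby$, by $f$, and by any triples containing $zy'$ and $y'x$.

The triple $f$ differs from the first two because it contains $z$. The last two differ from the first three because they contain $y'$, and from each other because $xz\notin G$. This is a Berge pentagon. So all common neighbours lie in $(Q(xy)\cup f)\setminus\{x,z\}$, which has at most four elements. ∎

Call a pair of distinct vertices *poor* if they have at most five common neighbours in $\partial L$, and *rich* otherwise. We use the same words for a corner of $\partial L$ with these ends.

**Lemma 6.** If $yzz'\in L$ and $x\notin\{y,z,z'\}$, then $xz$ or $xz'$ is poor.

*Proof.* Suppose both are rich, and work in $\partial L$. Choose a common neighbour $w$ of $x,z$ with $w\notin\{y,z'\}$ and $xwz\notin L$. Then choose a common neighbour $w'$ of $x,z'$ with $w'\notin\{y,z,w\}$, $xw'z'\notin L$ and $wxw'\notin L$. By linearity, these conditions exclude at most three and five vertices respectively. No three consecutive vertices of the cycle $xwzz'w'$ form a triple of $L$. Its edges therefore lie in five distinct triples, a contradiction. ∎

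**Lemma 7.** We have $\sum_v d_G(v)^2=O(n^2)$. Consequently, for each $C>0$, deleting $O(n^{3/2}/C)$ triples makes the maximum degree of the shadow at most $Cq$.

*Proof.* Lemma 5 gives $\sum d_B(v)^2\le4n^2+O(e(G))$. By Lemma 6, each ordered pair of distinct intersecting triples of $L$ gives a poor corner, and different pairs give different corners. So $\sum d_L(v)(d_L(v)-1)\le5n^2$. Now use $d_G\le d_B+2d_L$.

For the second assertion, delete all triples at vertices with $d_G>Cq$. There are at most $8\sum d_G(v)^2/(Cq)$ of them. ∎

Call a corner *tame* if it contains a flexible edge or is a poor corner of $\partial L$. In a closed walk $x_0x_1x_2x_3x_4$, the corner *at* $x_i$ is $x_{i-1}x_ix_{i+1}$.

**Lemma 8.** Every closed 5-walk in $G$ has a degenerate corner. If $\Delta(G)=O(q)$, then only $O(n^2)$ closed 5-walks have a degenerate corner at some $x_i$ and a tame corner at $x_{i+2}$ or $x_{i+3}$.

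*Proof.* A closed 5-walk with no degenerate corner is an induced 5-cycle, so its edges lie in five distinct triples. This proves the first statement.

By Lemma 5, after setting aside $O(n^{3/2})$ exceptional corners, at most nine tame corners have any given ordered pair of ends. By symmetry, suppose the corner at $x_0$ is degenerate and the corner at $x_2$ is tame.

If the tame corner is not exceptional, choose $x_4x_0x_1$ in $O(n^{3/2})$ ways, then $x_3$ in $O(q)$ ways, then $x_2$ in at most nine ways. If it is exceptional, choose it in $O(n^{3/2})$ ways, and then choose the degenerate corner $x_1x_0x_4$ in $O(q)$ ways. ∎

## 3. A regularity lemma

**Lemma 9.** Let $F$ be a sequence of $n$-vertex graphs with $\Delta(F)\le Cq$. Suppose that all but $o(n^2)$ corners of $F$ have ends with at most five common neighbours in $F$. For every $\epsilon>0$ there is $T=T(\epsilon)\ge1$ with the following property.

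For every $\gamma>0$ and all large $n$, there are a subgraph $F'\subseteq F$ and a partition into at most $K=K(C,\epsilon,\gamma)$ parts such that the block average $g$ of $A_{F'}$ satisfies:

1. $e(F)-e(F')\le\epsilon n^{3/2}$.
2. The entries of $g$ are at most $T/q$, and its row sums are at most $Cq$.
3. $|\xi^{\mathsf T}(A_{F'}-g)\zeta|\le\gamma n^{3/2}$ for all $\xi,\zeta\in[0,1]^V$.

It is important that $T$ does not depend on $\gamma$.

*Proof.* Take $T=\max(1,12/\epsilon)$ and apply weak regularity to $(q/T)A_F$ with error $\gamma/T$. Obtain $F'$ by deleting the edges in blocks of density greater than $T/q$. Then (2) and (3) hold.

Parts of size less than $\epsilon n/(2CK)$ meet at most $\epsilon n^{3/2}/2$ edges in total. For any other part $P$, Cauchy–Schwarz and the hypothesis give
$$\sum_{P'}\frac{e_F(P,P')^2}{|P||P'|}\le\frac1{|P|}\sum_y|N_F(y)\cap P|^2\le5|P|+o(n),$$
where $e_F$ counts ordered pairs. The sum over these $P$ is at most $6n$. So the deleted blocks between large parts contain at most $6nq/T\le\epsilon n^{3/2}/2$ edges. ∎

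## 4. Linear triples and flexible pairs use different vertices

**Proposition 10.** In the setting of Section 2, if $\Delta(G)\le Cq$ for a fixed $C$, then
$$\sum_v d_B(v)\,d_L(v)=o(n^2).$$

*Proof.* Suppose not. Then, for some fixed $c>0$, the set
$$W=\{v:\ d_B(v)\ge cq,\ d_L(v)\ge cq\}$$
has at least $cn$ elements.

We count closed walks made of two flexible edges and three edges of $\partial L$. Lemma 9 need not apply to $\partial L$, which may contain very many 4-cycles. Step 1 uses the regularity of $B$ to find a large subgraph of $\partial L$ to which it does apply. Step 2 uses that subgraph to reach a contradiction.

**Step 1.** *There is a family $\mathcal F\subseteq L$ of $\Omega(n^{3/2})$ triples, each with one marked vertex in $W$, such that the graph $M$ formed by the unmarked pairs has $o(n^2)$ rich corners.*

By Lemma 5, we may apply Lemma 9 to $B$ with $\epsilon=c^2/4$ and any fixed $\gamma\le c^2/4$. We obtain $T$, $B'$ and $g$. Implicit constants in this step do not depend on $\gamma$.

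Let $Z(y,z)=1$ if $y,z$ are the ends of a poor corner of $\partial L$, and $Z(y,z)=0$ otherwise. For matrices $P_1,P_2$, put
$$\Lambda(P_1,P_2)=\sum_{y,v,u,z}A_{\partial L}(y,v)\,P_1(v,u)\,P_2(u,z)\,Z(y,z).$$
Every tuple counted by $\Lambda(A_{B'},A_{B'})$ extends to a closed walk $yvuzy'$ whose corners at $v,u,z,y'$ are tame. By Lemma 8,
$$\Lambda(A_{B'},A_{B'})=O(n^2).$$

We replace the two arguments by $g$, one at a time. By Lemma 5, $A_{\partial L}A_{B'}$ is a matrix with entries in $[0,4]$ plus a nonnegative matrix whose entries sum to $O(n^{3/2})$. Apply Lemma 9(3) for each fixed $y$ to the first matrix, and the row-sum bounds to the second. This gives
$$|\Lambda(A_{B'},A_{B'})-\Lambda(A_{B'},g)|\le4\gamma n^{5/2}+O(n^2).$$
For fixed $z$, we have $\sum_yA_{\partial L}(y,v)Z(y,z)\le Cq$ and $g(u,z)\le T/q$. Lemma 9(3) therefore gives
$$|\Lambda(A_{B'},g)-\Lambda(g,g)|\le CT\gamma n^{5/2}.$$
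Hence, for large $n$,
$$\Lambda(g,g)=O(\gamma n^{5/2}).\tag{1}$$

Put $\delta=c^2/8$ and $X_u=\{v\in W:g(v,u)\ge\delta/q\}$. We have
$$\sum_{v\in W}\sum_u g(v,u)\ge(c^2-2\epsilon-\gamma)n^{3/2}\ge2\delta n^{3/2},$$
so $\sum_u|X_u|\ge\delta n^2/T$. With $c_1=\delta/(2T)$, at least $c_1n$ vertices $u$ have $|X_u|\ge c_1n$. Define
$$\ell_u(y)=|N_{\partial L}(y)\cap X_u|,\qquad k_u(y)=\sum_{z\in X_u}Z(y,z).$$
Then $\Lambda(g,g)\ge(\delta^2/n)\sum_{u,y}\ell_u(y)k_u(y)$. By (1), some $u$ satisfies
$$|X_u|\ge c_1n,\qquad \sum_y\ell_u(y)k_u(y)=O(\gamma n^{5/2}).\tag{2}$$

Let $\mathcal F$ consist of the triples of $L$ meeting $X_u$, and mark one vertex of $X_u$ in each. Then $|\mathcal F|\ge cc_1n^{3/2}/3$.

Consider a rich corner $yy'y''$ of $M$, and let $z$ be the marked vertex of the triple containing $y'y''$. By linearity, $y$ is outside this triple. Lemma 6 shows that $yz$ is poor, so $Z(y,z)=1$. Given $y$ and $z$, there are at most five choices of $y'$, and each determines $y''$. Thus at most $5k_u(y)$ rich corners of $M$ start at $y$.

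Their number is also at most $Cq\,\ell_u(y)$, because $d_M(y)\le \ell_u(y)$. By Cauchy–Schwarz and (2), the total number of rich corners of $M$ is at most
$$\sum_y\sqrt{5Cq\,\ell_u(y)k_u(y)}=O(\sqrt\gamma\,n^2).$$
The lower bound on $|\mathcal F|$ does not depend on $\gamma$. Letting $\gamma\to0$ slowly completes Step 1.

**Step 2.** *No such family $\mathcal F$ exists.*

The graph $M$ satisfies the hypothesis of Lemma 9. Apply the lemma with $\epsilon$ so small that $M'$ keeps at least half of the edges, and with a new parameter $\gamma$. From now on $T$ and $g$ refer to this application, and $P(y)$ is the part containing $y$. Let $\mathcal F'$ be the family of triples corresponding to $M'$, and order the two unmarked vertices of each.

Give each vertex a weight equal to the number of triples of $\mathcal F'$ in which it is marked. Since neighbourhoods are 17-colourable, each $N_B(u)$ contains a set $I_u$ that is independent in $G$ and carries at least $1/17$ of the weight of $N_B(u)$.

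Consider the tuples $(u,v,y,y')$ in which $vyy'\in\mathcal F'$ has marked vertex $v\in I_u$. There are at least $cq|\mathcal F'|/17$ of them. Discard the $O(n^{3/2})$ tuples for which $uvy$ or $uvy'$ is not clean. At least $c_2n^2$ tuples remain, where $c_2>0$ does not depend on $\gamma$.

Let $S_u$ be the set of vertices occurring as $y$ or $y'$ in a remaining tuple that starts with $u$. By Lemma 5 and linearity, each pair $(u,w)$ with $w\in S_u$ arises from at most four tuples. Each edge of $M'$ occurs in at most $Cq$ tuples.

An edge $ww'$ of $M'$ inside $S_u$ gives a closed walk $uvww'v'$ with $v,v'\in I_u$. Its corners at $u,v,v'$ are tame. By Lemma 8, only $O(n^2)$ such walks have a degenerate corner at a position other than $u$. If the corner at $u$ is degenerate, then $v=v'$ because $I_u$ is independent. Then $vww'$ is a triangle, which gives $O(n^{3/2})\cdot Cq$ further walks. Hence $\sum_ue(M'[S_u])=O(n^2)$. By Lemma 9(3), for large $n$,
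$$\sum_u\ \sum_{w,w'\in S_u}g(w,w')\le2\gamma n^{5/2}.\tag{3}$$

Let $\beta=c_2/(2C+8)$. Form a tripartite graph $\Omega$ on three copies of $V$ as follows. Join $u$ in the first class to $w$ in either of the other classes if $w\in S_u$. Join $w$ in the second class to $w'$ in the third if $g(w,w')\ge\beta/q$. By (3), $\Omega$ has at most $2\gamma n^3/\beta$ triangles.

We now show that $\Omega$ is far from triangle-free. Call a tuple *typical* if
$$|S_u\cap P(y)|\ge\beta|P(y)|,\qquad |S_u\cap P(y')|\ge\beta|P(y')|,\qquad g(y,y')\ge\beta/q .$$
At most $4\beta n^2$ tuples fail one of the first two conditions, and at most $C\beta n^2$ fail the third. So at least $c_2n^2/2$ tuples are typical.

Let each typical tuple spread one unit of mass uniformly over the triangles $(u,w,w')$ of $\Omega$ with $w\in S_u\cap P(y)$ and $w'\in S_u\cap P(y')$. We bound the total mass of the triangles through an edge.

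* For an edge $uw$, at most $4|S_u\cap P(w)|$ tuples contribute, each giving $1/|S_u\cap P(w)|$. The total is at most 4. The same holds for $uw'$.
* For an edge $ww'$, at most $Cq\cdot(T/q)|P(w)||P(w')|$ tuples contribute, each giving at most $1/(\beta^2|P(w)||P(w')|)$. The total is at most $CT/\beta^2$.

So making $\Omega$ triangle-free requires deleting at least $c_2n^2/(2\max(4,CT/\beta^2))$ edges. By the removal lemma, $\Omega$ has at least $\kappa n^3$ triangles, where $\kappa>0$ does not depend on $\gamma$. This is a contradiction when $\gamma<\kappa\beta/2$. ∎

## 5. Proof of Theorem 2

By Lemma 7, it suffices to prove the theorem when $\Delta(G)\le Cq$ for a fixed $C$, and then let $C\to\infty$ slowly. Define $B$ and $L$ as in Section 2. Proposition 10 and Cauchy–Schwarz give
$$\sum_v\min\{d_B(v),d_L(v)\}=o(n^{3/2}).\tag{4}$$

Let $L_1$ be the set of triples of $L$ that contain a shared pair. Each vertex of such a triple lies in a flexible pair within that triple. Thus $d_{L_1}\le\min(d_B,d_L)$, and $D=\partial L_1$ has $o(n^{3/2})$ edges. By the maximality of $L$, every triple of $H\setminus L$ contains a pair of $D$. We turn $H\setminus L$ into a book system by deleting $O(|D|)$ triples.

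**(a) Choosing spines.** Delete the at most $16|D|$ triples that contain two or more pairs of $D$. Call the remaining triples pages. The unique $D$-pair of a page is its spine. No side is a spine.

**(b) Making each side belong to one page.** Call a page *bad* if one of its sides lies in another page. We claim that a spine $ab$ has at most two bad pages.

Let $abc$ be bad, say with $ac$ in another page $acd$. The spine of $acd$ is $ad$ or $cd$, and it lies in a triple $h\in L$. Suppose that $abc'$ is also bad, with $c'\notin\{c,d\}$, and let $f$ be another page containing one of its sides. Then the cycle $adcbc'$ is carried by the five distinct triples $acd,\ h,\ abc,\ abc',\ f$, a contradiction. Delete all bad pages.

**(c) Obtaining (B2).** Delete all pages on spines that now have at most three pages, and call the resulting family $\mathcal P_0$.

Given a 5-cycle in $\partial\mathcal P_0$, assign to each side its own page, and to each spine a page whose apex is outside the cycle. These five triples are distinct unless the cycle contains both sides of a page. So $\mathcal P_0$ satisfies (B2).

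**(d) Obtaining (B1).** We count the triangles of $\partial\mathcal P_0$ that are not pages. At most $16|D|$ of them contain two or more spines.

Any other such triangle $xyz$ has two sides, say $xy$ and $xz$. Their pages are $xyb$ and $xzb'$, with $b,b'$ outside the triangle. If $b\ne b'$, the cycle $xbyzb'$ violates (B2). So $b=b'$. Then $xb$ is the spine of both pages, and $y,z$ are their apexes. If $yz$ were also a side, the same argument at $y$ would put $y$ in the spine of $xyb$. Hence $yz$ is a spine.

For a given spine $yz$, there is at most one such spine $xb$. Indeed, a second one $x'b'$, labelled so that $x'\notin\{x,b\}$, would give a cycle $yxbzx'$ violating (B2). So there are at most $2|D|$ triangles of this kind.

Delete every page with a side in a triangle that is not a page. The remaining family $\mathcal P$ is a book system.

Finally, put $V_1=\{v:d_B(v)<d_L(v)\}$ and $V_2=V\setminus V_1$. Sides are flexible, and each belongs to one page, so a vertex $v$ lies in at most $d_B(v)$ pages. By (4), only $o(n^{3/2})$ pages meet $V_1$, and only $o(n^{3/2})$ triples of $L$ meet $V_2$. Delete these as well. ∎

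## 6. Book systems

Let $\mathcal P$ be a book system, let $\Gamma=\partial\mathcal P$, and let $F$ be the graph of sides. Write $u\to v$ if $uv$ is a side of a page with apex $u$.

Let $\alpha$ be either a spine or a single vertex, and put $\alpha^+=\alpha\cup N_\Gamma(\alpha)$. The *groups* of $\alpha$ are:

* the singletons $\{y\}$ such that $y\to x$ for some $x\in\alpha$;
* the spines of the pages whose apex lies in $\alpha$.

By (B1), a common $F$-neighbour of the two vertices of a spine is the apex of a page on that spine. Hence the groups partition $N_F(\alpha)$.

**Lemma 11.**

1. $F$ has no closed 5-walk.
2. Every $z\notin\alpha^+$ has $F$-neighbours in at most one group of $\alpha$.
3. If $\Delta(\Gamma)=O(q)$, then only $O(q)$ corners of $F$ start in $\alpha$ and end in $\alpha^+$.

*Proof.* We first show:

$(*)$ *If a 4-cycle of $\Gamma$ contains a side $e$, then it contains all three vertices of the page of $e$.*

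Otherwise, replace $e$ by the other two pairs of its page. By (B2), the resulting 5-cycle contains both sides of another page, and these lie on the 4-cycle. The spine of that page is a chord of the 4-cycle. So $e$ lies in a second triangle, contradicting (B1).

(1) By (B1), $F$ has no triangle. By (B2), a 5-cycle of $F$ would give an $F$-path $vyy'v'$ with $vv'$ a spine. By $(*)$ and symmetry, the page of $yy'$ is $vyy'$, so $vy'$ is a spine. The side $y'v'$ then lies in a triangle with two spines, contradicting (B1).

(2) Suppose that $xyz$ and $x'y'z$ are $F$-paths with $x,x'\in\alpha$ and $y\ne y'$. If $x=x'$, then $(*)$ and $xz\notin\Gamma$ show that $xyy'$ is a page. So $\{y,y'\}$ is a group.

If $x\ne x'$, then $xyzy'x'$ is a 5-cycle. Since $z\notin\alpha^+$ and $xx'$ is a spine, (B2) shows that $yzy'$ is a page with spine $yy'$. Apply $(*)$ to the side $xy$ of the 4-cycle $xyy'x'$. The other side of its page is a chord of this 4-cycle, and so lies in two triangles. This contradicts (B1).

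(3) Fix $x\in\alpha$. By (B1), each side $xy$ has at most two continuations ending in $\{x\}^+$. By (2) applied to $\{x\}$, every other vertex is reached from $x$ by at most two corners. Finally, $|\alpha^+|=O(q)$. ∎

The next lemma follows the removal argument of [4].

**Lemma 12.** Suppose $\Delta(\Gamma)\le Cq$, and fix $\theta>0$. For large $n$, one can delete at most $\theta n^{3/2}$ pages so that the graph of the remaining sides has a homomorphism $\chi$ to a graph $R$ of bounded order with no closed 5-walk.

*Proof.* By Lemma 11, distinct vertices that are nonadjacent in $\Gamma$ have at most two common $F$-neighbours, and all other pairs account for $O(n^{3/2})$ corners. So Lemma 9 applies to $F$, and $\operatorname{tr}A_F^4=O(n^2)$.

Apply Lemma 9 with parameters $\epsilon$ and $\gamma$. The counting theorem, applied to $(q/T)A_{F'}$ and $(q/T)g$, together with Lemma 11(1), gives
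$$t(C_5,(q/T)g)=O(\gamma^{1/4}).$$
Consider the graph of pairs $x\ne y$ with $g(x,y)\ge\epsilon/q$. If $\gamma$ is small enough, the removal lemma makes it $C_5$-free by deleting at most $\epsilon n^2/T$ pairs.

Let the vertices of $R$ be the parts. Join $P$ and $P'$, possibly equal, if all of the following hold:

* both have size at least $\epsilon n/K$;
* $g\ge\epsilon/q$ on $P\times P'$;
* less than a tenth of $P\times P'$ was deleted.

If $R$ had a closed 5-walk, independent random vertices from its parts would form a surviving $C_5$ with probability at least $1/2-o(1)$. So it has none.

An edge of $F$ that does not map to an edge of $R$ lies outside $F'$, meets a small part, lies in a sparse block, or lies in a block of which at least a tenth was deleted. There are at most $(1+C+1+20)\epsilon n^{3/2}$ such edges. Take $\epsilon=\theta/(C+22)$ and delete their pages. ∎

We also need an elementary inequality.

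**Lemma 13.** Let $a,b,a',b'\ge0$, with $d=a+b\le2$ and $d'=a'+b'\le2$. Let $0<w\le2a$ and $0<w'\le2a'$, and suppose that
$$\max(w,w')+\frac{b+b'}2+\frac{(d+d')^2}4+\frac{(a-a')^2}4\le3 .$$
Put $\varphi=(2-d)(2-b)$ and $\varphi'=(2-d')(2-b')$. Then $\varphi/w+\varphi'/w'\ge2$.

*Proof.* We are done if both ratios are at least 1, so assume $\varphi'<w'\le2a'$. Since $\varphi'-2a'=4-4d'+d'b'$, we get $t:=d'-1>0$ and $b'\le4t$.

As $\varphi,\varphi'\ge0$, it suffices to prove $\varphi+\varphi'\ge2\max(w,w')$. The hypothesis gives
$$\varphi+\varphi'-2\max(w,w')\ \ge\ \frac{(d+d'-2)^2}2+(d-1)b+(d'-1)b'+\frac{(a-a')^2}2=:E .$$
If $d\ge1$, then $E\ge0$. Otherwise put $s=1-d>0$ and $j=a'-a$. Then $b=b'+j-s-t$, and
$$E=(t-s)b'+\frac{(j-s)^2}2+s^2+\frac{t^2}2 .$$
This is nonnegative if $t\ge s$. If $t<s$, then $b'\le4t$ gives $E\ge(s-2t)^2+t^2/2\ge0$. ∎

### Proof of Theorem 3

Suppose that $|\mathcal P|\ge(n/3)^{3/2}+3\theta n^{3/2}$ for a fixed $\theta>0$ and arbitrarily large $n$.

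**Step 1: preparation.** By Lemmas 7 and 12, after deleting at most $2\theta n^{3/2}$ pages we may assume that $\Delta(\Gamma)=O(q)$ and that a homomorphism $\chi:F\to R$ as in Lemma 12 exists.

Choose a vertex set $U$ that maximizes $|\mathcal P[U]|-(|U|/3)^{3/2}$, and replace $\mathcal P$ by $\mathcal P[U]$. From now on $F$ and $\Gamma$ refer to this system. Put
$$N=|U|,\qquad \rho=\sqrt{N/3},\qquad m=|\mathcal P|.$$
Then
$$m\ge\rho^3+\theta n^{3/2},\tag{5}$$
and the degree bound gives $N=\Theta(n)$. By the choice of $U$, every vertex lies in at least $(1/2-o(1))\rho$ pages, and every pair of vertices meets at least $(1-o(1))\rho$ pages.

For each vertex $v$, define
$$a(v)=\frac{|\{u:u\to v\}|}\rho,\qquad b(v)=\frac{|\{y:v\to y\}|}\rho,$$
$$d(v)=a(v)+b(v),\qquad w(v)=\frac1\rho\sum_{u\to v}d(u).$$
All four quantities are bounded. By (B1), distinct pages meeting a given vertex, or a given spine, supply distinct $F$-neighbours of it. Hence
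$$d(v)\ge\tfrac12-o(1)\ \text{ for every vertex }v,\qquad |N_F(\alpha)|\ge(1-o(1))\rho\ \text{ for every spine }\alpha .$$

**Step 2: two disjoint sets.** Let $\alpha$ be a vertex or a spine. Let $S(\alpha)$ be the set of endpoints of the corners of $F$ that start in $\alpha$. Let $J(\alpha)$ be the set of $z\in U$ such that $\chi(z)$ is adjacent in $R$ to a member of $\chi(\alpha)$. Then $J(\alpha)$ contains $N_F(\alpha)$ and depends only on $\chi(\alpha)$.

The sets $S(\alpha)$ and $J(\alpha)$ are disjoint. Indeed, the two vertices of a spine have a common $F$-neighbour, so a common element would give a closed walk of length 3 or 5 in $R$. A closed 3-walk extends to a closed 5-walk.

By Lemma 11(2) and (3),
$$|S(\alpha)|\ge\sum_{Y}|N_F(Y)|-O(q),$$
where $Y$ runs over the groups of $\alpha$. A vertex $v$ is the apex of $b(v)\rho/2$ pages. Since $|S(\alpha)|+|J(\alpha)|\le3\rho^2$, every vertex $v$ and every spine $vv'$ satisfy
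$$w(v)+\frac{b(v)}2+\frac{|J(v)|}{\rho^2}\le3+o(1),\tag{6}$$
$$\max(w,w')+\frac{b+b'}2+\frac{|J(vv')|}{\rho^2}\le3+o(1).\tag{7}$$
Here and below, unprimed and primed letters denote values at $v$ and $v'$.

**Step 3: almost all vertices have $d\le2+o(1)$ and $w\le2a+o(1)$.** Fix $\eta>0$. Classify the vertices by $\chi(v)$ and by $d(v)$ rounded down to a multiple of $\eta$. There are boundedly many classes, so all but $\eta N$ vertices lie in classes of size $\Omega_\eta(N)$.

Let $v,z$ be independent uniform vertices of such a class, and put $\sigma(y)=\Pr(vy\in F)$. By Lemma 11(2) and (3),
$$\sum_y\sigma(y)^2=\mathbb E\,|N_F(v)\cap N_F(z)|\le2+o(1).$$
The function $\sigma$ is supported on the set $J=J(v)$, which is the same throughout the class, and $\sum_y\sigma(y)=\rho\,\mathbb Ed(v)$. By Cauchy–Schwarz, every $v$ in the class satisfies
$$|J|/\rho^2\ge d(v)^2/2-O(\eta)-o(1).$$

Step 1 gives $w(v)\ge a(v)/2-o(1)$. So (6) yields $d/2+d^2/2\le3+O(\eta)+o(1)$. Letting $\eta\to0$ slowly, we find that all but $o(N)$ vertices have $d\le2+o(1)$. Writing $x_+=\max(x,0)$, it follows that
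$$\sum_v(w(v)-2a(v))_+\le\sum_ub(u)(d(u)-2)_+=o(N).$$
Hence all but $o(N)$ vertices also have $w\le2a+o(1)$.

**Step 4: the inequality at a spine.** We show that for all but $o(N^{3/2})$ pages, the spine $vv'$ satisfies
$$\max(w,w')+\frac{b+b'}2+\frac{(d+d')^2}4+\frac{(a-a')^2}4\le3+o(1).\tag{8}$$

Order each spine and fix $\eta>0$. Classify the pages by $\chi(v)$, $\chi(v')$, and the values $a,b,a',b'$ rounded down to multiples of $\eta$. All but $\eta N^{3/2}$ pages lie in classes of size $\Omega_\eta(N^{3/2})$. Let $\alpha=vv'$ be the spine of a uniform random page from such a class.

Let $p_\alpha(y)=1/|Y|$ if $y$ lies in the group $Y$ of $\alpha$, and $p_\alpha(y)=0$ if $y$ lies in no group. Equivalently,
$$p_\alpha(y)=\tfrac12\big(1_{vy\in F}+1_{v'y\in F}\big)+\tfrac12\big|1_{y\to v}-1_{y\to v'}\big| .$$
Define
$$\sigma(y)=\tfrac12\big(\Pr(vy\in F)+\Pr(v'y\in F)\big),\qquad r(y)=\tfrac12\big|\Pr(y\to v)-\Pr(y\to v')\big| .$$
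Then $0\le r\le\sigma$ and $\mathbb Ep_\alpha\ge\sigma+r$.

Independently choose a second uniform page from the class, and let $z$ be a uniform vertex of its spine. Then $\Pr(yz\in F)=\sigma(y)$, and $z$ takes each value with probability $O_\eta(1/N)$.

By Lemma 11(2), $\sum_yp_\alpha(y)A_F(y,z)\le1$ whenever $z\notin\alpha^+$. By Lemma 11(3), the values $z\in\alpha^+$ contribute $o(1)$ to the expectation of this sum. Therefore
$$\sum_y\big(\sigma(y)^2+r(y)^2\big)\le\sum_y(\sigma(y)+r(y))\sigma(y)\le1+o(1).$$
Both $\sigma$ and $r$ are supported on the common set $J=J(\alpha)$. Also
$$\sum_y\sigma(y)=\frac\rho2\,\mathbb E(d+d'),\qquad \sum_yr(y)\ge\frac\rho2\,|\mathbb E(a-a')| .$$
By Cauchy–Schwarz, every page of the class satisfies
$$\frac{|J|}{\rho^2}\ge\frac{(d+d')^2+(a-a')^2}4-O(\eta)-o(1).$$
Substituting in (7) and letting $\eta\to0$ slowly proves (8).

**Step 5: summation.** Put
$$\varphi(v)=(2-d(v))(2-b(v)),\qquad \psi(v)=(2-d(v))_+\,(2-b(v))_+ .$$
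Since $|\varphi-\psi|=O((d-2)_+)$, Step 3 gives $\sum\varphi=\sum\psi+o(N)$.

Give a page $h$ with apex $u$ the weight $\mu(h)=d(u)/\rho$. The pages whose spine contains $v$ have total weight $w(v)$. So, writing $vv'$ for the spine of $h$,
$$2\sum_h\mu(h)=\sum_vw(v),\qquad \sum_h\mu(h)\Big(\frac{\psi(v)}{w(v)}+\frac{\psi(v')}{w(v')}\Big)\le\sum_v\psi(v).\tag{9}$$

Fix $\eta>0$. The pages with $\min(w,w')<\eta$ have total weight at most $\eta N$. By Steps 3 and 4, all other pages, apart from a set of weight $o(N)$, satisfy the hypotheses of Lemma 13 up to $o(1)$. The parameters are bounded, and $\psi/w+\psi'/w'$ is continuous where $w,w'\ge\eta$. By compactness and Lemma 13, the bracket in (9) is at least $2-o(1)$ on these pages. It is nonnegative on all pages. Since $\eta$ is arbitrary,
$$\sum_v\varphi(v)\ge\sum_vw(v)-o(N).$$

Finally, $\sum_vw(v)=\sum_ub(u)d(u)$, while $\sum_v b(v)=2m/\rho$ and $\sum_v d(v)=4m/\rho$. Therefore
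$$-o(N)\le\sum_v\big(\varphi(v)-b(v)d(v)\big)=\sum_v\big(4-2d(v)-2b(v)\big)=4N-\frac{12m}\rho .$$
So $m\le(1+o(1))N\rho/3=(1+o(1))\rho^3$, which contradicts (5). This proves Theorem 3 and completes the proof of Theorem 1. ∎
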